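\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{pf}{\begin{IEEEproof}}{\end{IEEEproof}}
\newcommand{\BF}{\mathbb{F}}

\begin{document}

\title{\huge Existence and Limits of Systematic Regenerating Codes with Hybrid
Repair for Distributed Storage Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Distributed storage systems prefer systematic codes, which keep one uncoded
copy of the data. Under {\em hybrid repair}, a replacement node must restore
the lost uncoded data exactly, but may store new parity data. Whether hybrid
repair can reach the cut-set tradeoff between storage and repair bandwidth has
been open since 2010, except at or near the two ends of the tradeoff. We show
that the answer depends on the number of nodes. Consider $n$ nodes, any $k$ of
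which recover the file, and $d$ helpers per repair. If $n\ge k(2k-1)$, then for
every $d$, binary linear systematic codes approach the entire cut-set tradeoff
under any number of repairs. Exact repair cannot do this for any $k\ge3$. We
also prove a converse that covers nonlinear codes. For $d=k$, the two results
match at every corner point, and the entire tradeoff is achievable if and only
if $n\ge k(k+1)/2-1$. In particular, exact, hybrid, and functional repair have
three different tradeoffs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Large storage services spread each file over many machines, and the file must
stay readable while machines fail and are replaced. Erasure codes give this
protection at a low storage cost, but a conventional code moves as much data as
the whole file to rebuild one node. {\em Regenerating codes} \cite{dimakis10}
reduce this traffic. The best possible tradeoff between storage and repair
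traffic is given by the {\em cut-set bound}. It is attained under {\em
functional repair}, in which the new node may store different data from the
node it replaces.

Functional repair has a practical drawback. After a few repairs the nodes hold
only coded data, so that even a small read requires decoding. Operators
therefore prefer {\em systematic} codes, in which every bit of the file is
stored somewhere in uncoded form. One way to keep a code systematic is {\em
exact repair}, which restores everything that was lost. However, exact repair
stays a positive distance away from the cut-set bound on most of the tradeoff
\cite{tian14,sasidharan14,duursma14}.

Exact repair asks for more than is needed, since only the uncoded bits have to
come back unchanged. Wu \cite{wu11} thus proposes {\em hybrid repair}, also
called {\em exact repair of the systematic part}, which lets the parity data
change. He constructs such codes at minimum storage for $d=k+1$ and $n\ge2k$.
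The survey of Dimakis, Ramchandran, Wu, and Suh \cite{survey} treats exact,
hybrid, and functional repair as the three basic models, and leaves open
whether their repair bandwidths coincide. The first and the last have since been
separated. To our knowledge, the position of the middle model has remained
unknown. It has not been shown to beat exact repair at any point, nor to lose to
functional repair at any point.

In this paper, we show that both happen, and that the deciding quantity is the
average amount of uncoded data per node. Let $B$ be the file size and $\beta$
the amount of data sent by each helper. We make three contributions.
\begin{itemize}
\item We prove that hybrid repair achieves every point of the cut-set tradeoff
at which
\[
B/n\le d\beta/\min\{d,2k-1\}.
\]
The codes are binary and linear, and they survive any sequence of failures with
any choice of helpers.
\item We prove that at an interior corner point of the tradeoff, no code can
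keep more than $(d-k+1)\beta$ bits of a node fixed. Hybrid repair therefore
achieves such a point only if $B/n\le(d-k+1)\beta$.
\item We derive thresholds on the system size. For $d=k$ the two conditions
coincide, which decides every corner point for every $n$. The number of nodes
from which the entire tradeoff is achievable for all $d$ is $\Theta(k^2)$.
\end{itemize}

Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:model}
defines the model and the invariant that our codes maintain.
Sections~\ref{sec:existence} and~\ref{sec:converse} prove the positive and the
negative result. Section~\ref{sec:evaluation} evaluates the thresholds, and
Section~\ref{sec:conclusions} states what remains open.

\section{Background and Related Work}
\label{sec:related}

Dimakis et al.\ \cite{dimakis10} derive the cut-set tradeoff. Its ends are the
{\em minimum storage regenerating (MSR)} point and the {\em minimum bandwidth
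regenerating (MBR)} point. Wu \cite{wu10} attains the tradeoff over a fixed
field for an unbounded number of functional repairs. Hu, Lee, and Shum
\cite{hu13} obtain functional-repair MSR codes whose helpers do no encoding, and
Gao and Shum \cite{gao26} study such repair along the tradeoff. These codes are
not systematic. The proofs in \cite{wu10,hu13} maintain a rank property that is
stronger than decodability and that anticipates later repairs. We use this
technique with a different property.

Exact repair achieves the MBR point \cite{rashmi11} and the MSR point
\cite{cadambe13} for all parameters. Shah et al.\ \cite{shah12} rule out exact
repair at almost all other points, by showing that a code which meets the
cut-set bound has very rigid repair messages. Tian \cite{tian14}, Sasidharan et
al.\ \cite{sasidharan14}, and Duursma \cite{duursma14} prove that the gap does
not vanish for large files. For constructions between the two ends and for the
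tradeoff of linear codes, see \cite{elyasi20,linear26}. Our converse exploits
the same kind of rigidity. The earlier converses do not apply here, because they
assume that all stored data stay the same after every repair.

The closest work is \cite{wu11}, which follows a construction of Rashmi et al.\
\cite{rashmi09} that keeps half of the file uncoded. In \cite{wu11}, each node
stores one fixed and one changing symbol. The helpers send a random solution of
the linear equation which says that their messages add up to the lost fixed
symbol. We take this way of choosing messages from \cite{wu11}. The analysis
there needs all stored symbols together to form a maximum distance separable
code, which is possible only at minimum storage. We must instead show that the
constrained messages are nearly as useful as unconstrained ones, for all
parameters.

\section{System Model for Hybrid Repair}
\label{sec:model}

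\subsection{Basics of Systematic Regenerating Codes}

Let $2\le k\le d<n$. A file of $B$ uniformly random bits is stored on $n$ nodes,
each holding at most $\alpha$ bits. In each round, one node fails and a new node
takes over its index. The failed node and a set of $d$ surviving {\em helpers}
are arbitrary. All encoding and decoding maps are deterministic and may depend
on the failures and helper sets so far. We consider three properties.

{\bf Property 1: Recovery.} After any number of rounds, the contents of any $k$
nodes determine the file.

{\bf Property 2: Bounded repair traffic.} Each helper sends at most $\beta$ bits
computed from its content. The new node stores a function of these messages.

{\bf Property 3: A permanent uncoded copy.} The bits of the file are partitioned
into $n$ parts, some of which may be empty. At all times, node $i$ stores the
$i^{th}$ part in uncoded form.

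A {\em functional-repair} code has Properties~1 and~2. A {\em hybrid-repair}
code has all three. An {\em exact-repair} code is a functional-repair code in
which node contents never change.

\subsection{Formulation of the Tradeoff Problem}

Put $r=d-k+1$, and define
\[
b_i=\min\{\alpha,(d-i)\beta\},\qquad f(u)=\sum_{i=0}^{u-1}b_i
\]
for $0\le i<d$ and $0\le u\le k$. The cut-set bound \cite{dimakis10} says that
$B\le f(k)$.

\begin{definition}
{\em Cut-set curve.} The cut-set curve consists of the points $(\alpha,\beta,B)$
with $r\beta\le\alpha\le d\beta$ and $B=f(k)$, taken up to scaling. Its {\em
corners} are the points with $\alpha=m\beta$ for an integer $m$, where
\begin{equation}
\label{eq:corner}
B=\Big(km-\frac{(m-r)(m-r+1)}{2}\Big)\beta .
\end{equation}
A corner is {\em interior} if $r<m<d$. $\hfill\Box$
\end{definition}

The corners $m=r$ and $m=d$ are the MSR and MBR points. Interior corners exist
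exactly when $k\ge3$.

\begin{definition}
{\em Achievability.} A point $(\alpha,\beta,B)$ is achievable in a repair model
if there is a sequence of codes in that model whose ratios $\alpha'/B'$ and
$\beta'/B'$ converge to $\alpha/B$ and $\beta/B$. $\hfill\Box$
\end{definition}

For a binary linear code, we identify each stored bit with its coefficient
vector in $E=\BF_2^B$. Node $i$ is described by the span $W_i$ of its stored
vectors, and by a subspace $P_i\subseteq W_i$ that never changes. We write
$W_A=\sum_{i\in A}W_i$ and $P_J=\sum_{i\in J}P_i$. Let
\[
\kappa=\min\{d,2k-1\},\qquad \sigma=d\beta/\kappa .
\]
Since $d=r+k-1\le kr$, on the cut-set curve we have
\begin{equation}
\label{eq:sigma}
\beta\le\sigma\le r\beta\le b_i\le\alpha\qquad(0\le i<k).
\end{equation}

\begin{definition}
\label{def:ready}
{\em Repair-ready (RR) property.} A state has the RR property if
\[
\dim(W_A+P_J)\ge f(|A|)+|J|\sigma
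\]
for all disjoint sets of nodes $A,J$ with $|A|+|J|\le k$. $\hfill\Box$
\end{definition}

By (\ref{eq:sigma}), the right-hand side is at most $B=f(k)$. The case $|A|=k$
is Property~1. The set $J$ stands for nodes that may fail in the next rounds.
They will have to store $P_J$ again, so $P_J$ must not become redundant with
$W_A$ in the meantime.

\section{Existence}
\label{sec:existence}

In this section, $(\alpha,\beta,B)$ is an integer point of the cut-set curve,
$\kappa$ divides $\beta$, and $\lambda=2n$. We describe a random construction,
give three lemmas, and then prove Theorem~\ref{thm:exist}. All random choices
are uniform and independent.

{\bf Storing a file.} Node $i$ stores $\sigma+\lambda$ random vectors of $E$,
which span $P_i$, and $\alpha-\sigma$ further random vectors of $E$.

{\bf A round of repair.} Let $z$ be the failed node and $D$ the set of helpers.
For $G\subseteq D$, a {\em stream on $G$} is a random element of the vector
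space
\[
X_G=\Big\{(x_i)_{i\in G}:\ x_i\in W_i,\ \sum_{i\in G}x_i\in P_z\Big\}.
\]
In a stream, each helper $i\in G$ sends the one bit described by $x_i$. The
repair has three steps.

\emph{Step 1: (Main streams).} Arrange $D$ on a cycle. Run $\beta/\kappa$
streams on each of the $d$ windows of $\kappa$ consecutive helpers. This gives
$\sigma$ streams, on sets $G_1,\ldots,G_\sigma$, and each helper sends $\beta$
bits.

\emph{Step 2: (Spare messages).} Run $2\lambda$ more streams on $D$. In
addition, each helper $i$ sends $d^2+2\lambda$ random vectors of $W_i$.

\emph{Step 3: (Storage).} Let $R$ be the span of all received vectors. The new
node stores the original $\sigma+\lambda$ generators of $P_z$, which it can do
if $P_z\subseteq R$. It also stores $\alpha-\sigma+\lambda$ random vectors of
$R$.

Lemma~\ref{lem:span} is a standard estimate. Lemma~\ref{lem:sum} is the main
count, and Lemma~\ref{lem:main} turns it into a rank bound for Step~1.

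\begin{lemma}
\label{lem:span}
Let $L,U\subseteq E$ be subspaces, and let $\theta$ and $\delta\ge0$ be integers
with $\dim(L+U)\ge\theta$ and $\dim L\ge\theta-\delta$. Then $L$ and
$\delta+\lambda$ random vectors of $U$ span a space of dimension at least
$\theta$, except with probability at most $2^{-\lambda}$.
\end{lemma}

\begin{pf}
We may assume that $t=\theta-\dim L$ is positive. Fix a linear map from
$(L+U)/L$ onto $\BF_2^t$. The images of the random vectors are uniform. They
fail to span $\BF_2^t$ only if they all lie in one of fewer than $2^t$
hyperplanes. This has probability at most $2^{t-\delta-\lambda}\le2^{-\lambda}$.
\end{pf}

For the next two lemmas, suppose that the state before the repair has the RR
property. Fix disjoint sets $A,J$ that do not contain $z$, with $|A|=a$,
$|J|=j$, and $a+j\le k-1$. These sets need not lie in $D$. Put
\[
L=W_A+P_J+P_z,\qquad \theta=f(a+1)+j\sigma .
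\]
The RR property gives
\begin{align}
\dim L&\ge f(a)+(j+1)\sigma=\theta-(b_a-\sigma),\label{eq:L}\\
\dim(L+W_i)&\ge\theta\qquad\text{for all } i\in D\setminus A.\label{eq:Li}
\end{align}
For (\ref{eq:Li}), note that $(J\cup\{z\})\setminus\{i\}$ has at least $j$
elements.

Let $x_{\tau,i}$ be the vector sent by helper $i$ in main stream $\tau$. The
helpers outside $A$ send $M=|D\setminus A|\beta\ge(d-a)\beta$ such vectors. A
combination of them is given by $c=(c_1,\ldots,c_\sigma)\in\BF_2^M$ with
$c_\tau\in\BF_2^{G_\tau\setminus A}$, and we write
$c\cdot x=\sum_{\tau,i}c_{\tau,i}x_{\tau,i}$. Let $S_\tau$ be the support of
$c_\tau$. As $(x_i)$ ranges over $X_G$, the sum $\sum_{i\in S}x_i$ ranges over
$W_S\cap(W_{G\setminus S}+P_z)$. Hence $c\cdot x$ is uniform on the subspace
\begin{equation}
\label{eq:I}
I(c)=\sum_{\tau=1}^{\sigma}\Big(W_{S_\tau}\cap(W_{G_\tau\setminus S_\tau}+P_z)\Big).
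\end{equation}
Also, $\sum_{i\in G\setminus A}x_i\in L$ for every element of $X_G$. So adding
the all-one vector to some $c_\tau$ does not change $L+I(c)$.

\begin{lemma}
\label{lem:sum}
$\displaystyle\sum_{c\in\BF_2^M}2^{\,\theta-M-\dim(L+I(c))}\le2^{d^2}$.
\end{lemma}

\begin{pf}
We consider two cases.

{\em Case 1: $d>2k-1$.} Here every $G_\tau$ has $2k-1$ helpers. There are
$2^\sigma$ vectors $c$ for which every $c_\tau$ is constant. By (\ref{eq:L}) and
$b_a\le M$, each of them contributes at most $2^{-\sigma}$.

For any other $c$, some $c_\tau$ is not constant. After adding the all-one
vector if necessary, we have $1\le|S_\tau|\le k-1$. Then
$G_\tau\setminus S_\tau$ has at least $k$ nodes, so that
$W_{G_\tau\setminus S_\tau}=E$ and $I(c)\supseteq W_{S_\tau}$. By (\ref{eq:Li}),
such a $c$ contributes at most $2^{-M}$. The whole sum is thus at most $2$.

{\em Case 2: $d\le2k-1$.} Here $\sigma=\beta$ and every $G_\tau$ equals $D$. Let
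$h=|D\setminus A|$, so that $M=h\beta$. Given $c$, let
$V\subseteq\BF_2^{D\setminus A}$ be spanned by $c_1,\ldots,c_\beta$ and the
all-one vector, and let $e=\dim V$. There are at most $2^{d^2}$ subspaces $V$,
and each arises from at most $2^{e\beta}$ vectors $c$. It therefore suffices to
prove
\begin{equation}
\label{eq:goal}
\dim(L+I(c))+(h-e)\beta\ge\theta .
\end{equation}

If $h-e\ge d-a-1$, then (\ref{eq:goal}) follows from (\ref{eq:L}) and
$b_a\le(d-a)\beta$. So assume that $h-e\le d-a-2$. Choose a nonzero $v\in V$
that vanishes on $e-1$ coordinates. Its support $S$ has a size $s$ with
\[
1\le s\le h-e+1\le d-a-1 .
\]
Put $Y=W_{D\setminus S}+P_z$. All streams are drawn from the same space $X_D$,
and $v$ is a combination of the $c_\tau$ and the all-one vector. Hence $L+I(c)$
contains $\sum_{i\in S}x_i$ for every $(x_i)\in X_D$. That is, it contains
$W_S\cap Y$, which has codimension at most $B-\dim Y$ in $W_S$. The left-hand
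side of (\ref{eq:goal}) is therefore at least
\[
\Lambda=\dim(L+W_S)-(B-\dim Y)+(s-1)\beta .
\]
By the RR property, $Y=E$ if $d-s\ge k$, and $\dim Y\ge f(d-s)+\beta$ otherwise.
We now show that $\Lambda\ge\theta$.

(a) Suppose that $a+s\le k$. The set $(J\cup\{z\})\setminus S$ has at least
$j+1-s$ elements, so the RR property gives
\[
\dim(L+W_S)\ge f(a+s)+(j+1-s)\beta .
\]
Since $k\le d$ and $b_{d-1}=\beta$, our bounds on $\dim Y$ give the first
inequality in
\[
B-\dim Y\le\sum_{i=d-s}^{d-2}b_i\le\sum_{i=a+1}^{a+s-1}b_i=f(a+s)-f(a+1).
\]
The second holds because both sums have $s-1$ terms, the $b_i$ are
non-increasing, and $d-s\ge a+1$. Thus $\Lambda\ge f(a+1)+j\beta=\theta$.

(b) Suppose that $a+s>k$. Then $L+W_S=E$, and $\Lambda=\dim Y+(s-1)\beta$. If
$d-s\ge k$, then $\Lambda\ge B\ge\theta$. Otherwise, using $d-s\ge a+1$ and
$b_i\ge\beta$, we get
\[
\Lambda\ge f(d-s)+s\beta\ge f(a+1)+(d-a-1)\beta\ge\theta ,
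\]
because $j\le k-1-a\le d-a-1$.
\end{pf}

\begin{lemma}
\label{lem:main}
Except with probability at most $2^{-\lambda}$, the space $L$ and the vectors
sent in Step~1 span a space of dimension at least $\theta-d^2-\lambda$.
\end{lemma}

\begin{pf}
Let $\rho$ be this dimension, and let $K=\{c:c\cdot x\in L\}$. The messages of
helpers in $A$ lie in $L$, so $\rho=\dim L+M-\dim K$. Since $c\cdot x$ is
uniform on $I(c)$, we have
\[
\Pr[c\in K]=2^{\dim L-\dim(L+I(c))}.
\]
Hence the expectation of $2^{\theta-\rho}=2^{\theta-\dim L-M}|K|$ is the sum in
Lemma~\ref{lem:sum}. Markov's inequality completes the proof.
\end{pf}

\begin{theorem}
\label{thm:exist}
Let $(\alpha,\beta,B)$ be an integer point of the cut-set curve with
$\kappa\mid\beta$, and suppose that
\begin{equation}
\label{eq:suff}
B\le nd\beta/\kappa .
\end{equation}
Then there is a binary linear hybrid-repair code for a file of $B$ bits, in
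which each node stores at most $\alpha+4n$ bits and each helper sends at most
$\beta+d^2+8n$ bits. Consequently, every point of the cut-set curve that
satisfies (\ref{eq:suff}) is achievable by hybrid repair.
\end{theorem}

\begin{pf}
The construction stores at most $\alpha+2\lambda$ bits per node and sends
$\beta+d^2+4\lambda$ bits per helper, as claimed. We show by induction on the
number of rounds that the random choices can be fixed so that the RR property
always holds. Note that $(3^n+1)2^{-\lambda}<1/2$, since $n\ge3$.

\textbf{Part I: The initial state is systematic and has the RR property.} For a
pair $(A,J)\ne(\emptyset,\emptyset)$ as in Definition~\ref{def:ready}, the space
$W_A+P_J$ is spanned by at least $f(|A|)+|J|\sigma+\lambda$ random vectors of
$E$. By (\ref{eq:suff}), the space $P_1+\cdots+P_n$ is spanned by at least
$B+\lambda$ random vectors of $E$. We apply Lemma~\ref{lem:span} to these at
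most $3^n+1$ spaces. With probability above $1/2$, the RR property holds and
$P_1+\cdots+P_n=E$.

Fix such an outcome, and pick a basis of $E$ among the generators of the $P_i$.
After an invertible linear precoding of the file, the bits described by this
basis are the bits of the file. Step~3 restores all generators, so Property~3
holds after every successful repair.

\textbf{Part II: A repair preserves the RR property.} Every stream runs on at
least $k$ nodes, which span $E$. So the sum of each stream is uniform on $P_z$.
There are $\sigma+2\lambda$ streams, and $\dim P_z\le\sigma+\lambda$. By
Lemma~\ref{lem:span}, $P_z\subseteq R$ except with probability $2^{-\lambda}$.

The only conditions of Definition~\ref{def:ready} that can change are those for
the pairs $(A\cup\{z\},J)$, with $A,J$ as fixed before Lemma~\ref{lem:sum}. For
such a pair, each of the following statements fails with probability at most
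$2^{-\lambda}$, given the earlier ones.
\begin{enumerate}
\item[(i)] $L$ and the vectors of Step~1 span dimension at least
$\theta-d^2-\lambda$. This is Lemma~\ref{lem:main}.
\item[(ii)] $\dim(L+R)\ge\theta$. Pick any $i\in D\setminus A$, and apply
Lemma~\ref{lem:span} to the space in (i), with $U=W_i$ and
$\delta=d^2+\lambda$. Its hypothesis holds by (\ref{eq:Li}).
\item[(iii)] $L$ and the random vectors of Step~3 span dimension at least
$\theta$. Apply Lemma~\ref{lem:span} to $L$, with $U=R$ and
$\delta=\alpha-\sigma$. Its hypothesis holds by (ii) and (\ref{eq:L}).
\end{enumerate}
Statement (iii) is the required condition for $(A\cup\{z\},J)$. There are at
most $3^{n-1}$ pairs, so the repair fails with probability at most
$(3^n+1)2^{-\lambda}<1/2$. Fixing a successful outcome for every history gives a
code with Properties~1--3.

Finally, $B/\beta$ is a continuous increasing function of $\alpha/\beta$ on the
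curve. Any point that satisfies (\ref{eq:suff}) is thus a limit of rational
points that satisfy it. Scaling these by large integers makes the additive terms
negligible.
\end{pf}

\section{Non-Existence}
\label{sec:converse}

We now show that near an interior corner, a repair can be forced to change most
of what a node stores. The argument uses only Shannon entropy, so the code may
be nonlinear, and $\alpha,\beta$ may be any real upper bounds on the entropies
of contents and messages.

Let $\alpha=m\beta$ with $r<m<d$, and consider a functional-repair code with
$B=f(k)-\Delta$. Put
\[
g=d-m\ge1,\qquad p=m-r\ge1 .
\]
Then $g+p=k-1$. Also, $b_i=\alpha$ for $i\le g$, and $b_i=(d-i)\beta$ for
$i\ge g$. Fix a node $z$ and a set of $d+1$ nodes that contains it. We let only
nodes of this set fail, and we always use the other $d$ as helpers.

\begin{lemma}
\label{lem:lower}
At any time, the contents of any $u\le k$ of these $d+1$ nodes have joint
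entropy at least $f(u)-\Delta$.
\end{lemma}

\begin{pf}
Let $k-u$ other nodes fail one after another, and append them to the list of the
$u$ nodes. A new node that has $i$ predecessors in the list stores at most
$\alpha$ bits. It is also determined by its predecessors and $d-i$ messages. So
it adds at most $b_i$ to the joint entropy. The $k$ listed nodes determine the
file, and the added entropy is at most $f(k)-f(u)$.
\end{pf}

Let distinct nodes $y_1,\ldots,y_p$ fail in rounds $1,\ldots,p$, and let
$y_{p+1}=z$ fail in round $p+1$. The other $d-p=g+r$ nodes form a set $O$, whose
contents do not change. We use the following random variables:
\begin{itemize}
\item $Z$ is the content of $z$ before it fails;
\item $Y_s$ is the new content of $y_s$, for $1\le s\le p$;
\item $N_s$ is the message from $z$ to $y_s$, for $1\le s\le p$;
\item $Q_v$ is the message from $v$ to $z$ in round $p+1$.
\end{itemize}

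For $A\subseteq O$ with $|A|\in\{g-1,g\}$ and $1\le s\le t\le p+1$, we define a
family of variables $C(A,s,t)$, called a {\em cut}. It contains the contents of
the nodes in $A$. For each $\ell=s,\ldots,t$, with $i=|A|+\ell-s$, it also
contains
\begin{itemize}
\item the new content of $y_\ell$, if $i<g$;
\item the $d-i$ messages sent to $y_\ell$ by the helpers outside
$A\cup\{y_s,\ldots,y_{\ell-1}\}$, if $i\ge g$.
\end{itemize}
By induction on $\ell$, the contents of $A$ and the members for rounds
$s,\ldots,\ell$ determine the new contents of $y_s,\ldots,y_\ell$. We give each
content the {\em size} $\alpha$ and each message the size $\beta$. The sizes in
the cut then add up to $f(u)$, where $u=|A|+t-s+1\le k$.

\begin{lemma}
\label{lem:cut}
Any members of a cut with total size $w$ have joint entropy at least
$w-\Delta$, conditioned on the other members.
\end{lemma}

\begin{pf}
The cut determines the contents of $u$ nodes after round $t$, so its entropy is
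at least $f(u)-\Delta$ by Lemma~\ref{lem:lower}. The other members have entropy
at most $f(u)-w$.
\end{pf}

The next lemma says that the messages received by $z$ and the messages recently
sent by $z$ are almost independent, although no single cut contains all of them.
Write $Q$ for the $d$ messages $Q_v$, and $N=(N_1,\ldots,N_p)$.

\begin{lemma}
\label{lem:indep}
$H(Q,N)\ge(d+p)\beta-(d+2p)\Delta$.
\end{lemma}

\begin{pf}
List the variables in the order
\[
(Q_o)_{o\in O},\ N_1,\ Q_{y_1},\ N_2,\ Q_{y_2},\ \ldots,\ N_p,\ Q_{y_p}.
\]
Conditioned on all later variables, we show that each $Q_v$ has entropy at least
$\beta-\Delta$, and each $N_s$ at least $\beta-2\Delta$. The lemma then follows
from the chain rule.

{\em Case 1: $Q_o$ with $o\in O$.} Choose $A\subseteq O\setminus\{o\}$ with
$|A|=g$. The cut $C(A,1,p+1)$ contains $N_1,\ldots,N_p$ and all $Q_v$ with
$v\in O\setminus A$. Its members other than $Q_o$ determine the contents of $A$
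and $Y_1,\ldots,Y_p$. They therefore determine every listed variable other than
$Q_o$, and Lemma~\ref{lem:cut} applies.

{\em Case 2: $Q_{y_s}$.} Choose $A\subseteq O$ with $|A|=g$. The cut
$C(A,s+1,p+1)$ contains $Q_{y_s}$ and $N_{s+1},\ldots,N_p$. Its members other
than $Q_{y_s}$ determine $Y_{s+1},\ldots,Y_p$, and hence all later variables.
Again Lemma~\ref{lem:cut} applies.

{\em Case 3: $N_s$.} Let $q=p-s+1$. Choose $A'\subseteq O$ with $|A'|=g-1$, and
let $C=C(A',s,p)$. This cut contains $N_{s+1},\ldots,N_p$ and determines
$Y_s,\ldots,Y_p$. So it determines all later variables, and it suffices to bound
$H(N_s\mid C)$.

We have $H(C)\le f(g+q-1)$. The pair $(C,Z)$ determines the contents of the
$g+q$ nodes in $A'\cup\{z,y_s,\ldots,y_p\}$ after round $p$. By
Lemma~\ref{lem:lower},
\[
H(Z\mid C)\ge b_{g+q-1}-\Delta=(m-q+1)\beta-\Delta .
\]
On the other hand, $N_s,\ldots,N_p$ belong to a cut $C(A,s,p)$ with $|A|=g$. By
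Lemma~\ref{lem:cut}, their joint entropy is at least $q\beta-\Delta$. They are
functions of $Z$, and $H(Z)\le m\beta$, so
\[
H(Z\mid C,N_s)\le H(Z\mid N_s,\ldots,N_p)\le(m-q)\beta+\Delta .
\]
Since $N_s$ is a function of $Z$, we conclude that
\[
H(N_s\mid C)=H(Z\mid C)-H(Z\mid C,N_s)\ge\beta-2\Delta .
\]
This covers all listed variables.
\end{pf}

\begin{theorem}
\label{thm:converse}
Let $\alpha=m\beta$ with $r<m<d$, and consider a functional-repair code with
$B=f(k)-\Delta$. If some node can compute a fixed function $P$ of the file from
its content at all times, then
\begin{equation}
\label{eq:pin}
H(P)\le r\beta+3d\Delta .
\end{equation}
In particular, every hybrid-repair code satisfies
\begin{equation}
\label{eq:gap}
\Delta\ge\frac{f(k)-nr\beta}{3dn+1},
\end{equation}
and an interior corner is achievable by hybrid repair only if $B\le nr\beta$.
\end{theorem}

\begin{pf}
Let $z$ be the node. Then $P$ is a function of $Z$, and also a function of $Q$.
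Since $N$ is a function of $Z$, Lemma~\ref{lem:indep} gives
\begin{align*}
H(P)&\le H(Z)+H(Q)-H(Z,Q)\\
&\le m\beta+d\beta-H(Q,N)\\
&\le(m-p)\beta+(d+2p)\Delta .
\end{align*}
As $m-p=r$ and $p\le d$, this proves (\ref{eq:pin}). Applying (\ref{eq:pin}) to
the $n$ uncoded parts gives $f(k)-\Delta\le nr\beta+3dn\Delta$, which is
(\ref{eq:gap}).

Now suppose that a sequence of hybrid-repair codes converges to the corner. In
each code, raise one of the bounds $\alpha',\beta'$ so that $\alpha'=m\beta'$.
Then $\Delta/\beta'\to0$, and (\ref{eq:gap}) forces $f(k)\le nr\beta$ at the
corner.
\end{pf}

\section{Evaluation}
\label{sec:evaluation}

In this section, we turn the two theorems into thresholds on the number of
nodes. We use one published result: for all $k\le d<n$, there are linear
exact-repair codes at the MBR point over every sufficiently large finite field
\cite{rashmi11}. Over a field of characteristic two, such a code is binary
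linear. It becomes a hybrid-repair code after the precoding in Part~I of the
proof of Theorem~\ref{thm:exist}.

\begin{theorem}
\label{thm:threshold}
Let $k\ge3$. The following hold for hybrid repair.
\begin{enumerate}
\item[(a)] For $d=k$, the interior corner $\alpha=m\beta$ is achievable if and
only if $n\ge km-m(m-1)/2$. The entire cut-set curve is achievable if and only
if $n\ge k(k+1)/2-1$.
\item[(b)] If $n\ge k(2k-1)$, the entire cut-set curve is achievable for every
$d$ with $k\le d<n$.
\item[(c)] If $d=n-1$ and $k>(n-k)^2+1$, no interior corner is achievable.
\end{enumerate}
\end{theorem}

\begin{pf}
(a) Here $r=1$ and $\kappa=d$. The conditions of Theorems~\ref{thm:exist}
and~\ref{thm:converse} both become $B\le n\beta$, and (\ref{eq:corner}) gives
the first claim. The last interior corner, $m=k-1$, has $B/\beta=k(k+1)/2-1$. If
$n$ is at least this number, Theorem~\ref{thm:exist} covers all points with
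$\alpha\le(k-1)\beta$. On the remaining segment, $f(k)$ is linear in
$(\alpha,\beta)$. We cover it by splitting the file between a code for $m=k-1$
and an MBR code.

(b) Every point has $B\le kd\beta$, and $n\ge k\kappa$. So (\ref{eq:suff})
holds.

(c) Here $n=k+r$. By (\ref{eq:corner}), every interior corner has
$B/\beta\ge k(r+1)-1$. This exceeds $nr=kr+r^2$.
\end{pf}

Let $n_0(k)$ be the least number such that hybrid repair achieves the entire
curve for all $n\ge n_0(k)$ and all $d$. Parts (a) and (b) show that
\[
k(k+1)/2-1\le n_0(k)\le k(2k-1).
\]
Exact repair has no such threshold. It achieves no interior corner for any $n$
\cite{sasidharan14,duursma14}. This also follows from (\ref{eq:pin}), because a
whole node has entropy at least $m\beta-\Delta$ by Lemma~\ref{lem:lower}.

\begin{table}[t]
\centering
\caption{Least $n$ for which hybrid repair achieves the corner $\alpha=m\beta$
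when $d=k$.}
\label{tab:n}
\begin{tabular}{c|cccc}
 & $m=2$ & $m=3$ & $m=4$ & $m=5$\\ \hline
$k=3$ & 5 & & & \\
$k=4$ & 7 & 9 & & \\
$k=5$ & 9 & 12 & 14 & \\
$k=6$ & 11 & 15 & 18 & 20
\end{tabular}
\end{table}

Table~\ref{tab:n} lists the thresholds of part (a). Consider $(n,k,d)=(7,4,4)$.
The corner $m=2$ is achievable by hybrid repair but not by exact repair. The
corner $m=3$ is achievable by functional repair but not by hybrid repair. {\em
Thus the three repair models of \cite{survey} have three different tradeoffs,
already in a single system.}

The additive terms in Theorem~\ref{thm:exist} do not grow with the file size or
with the number of repairs. For $(n,k,d)=(10,4,4)$, they are 40 bits per node
and 96 bits per helper. With $\beta=8192$ bits, this is under $0.5\%$ of the
storage and under $1.2\%$ of the repair traffic. Each random attempt at a repair
succeeds with probability above $1/2$. Checking an attempt involves only the
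coding coefficients, but it takes a number of rank computations that is
exponential in $k$ in general.

\section{Conclusions}
\label{sec:conclusions}

This paper answers the question of whether keeping a regenerating code
systematic costs repair bandwidth. With at least $k(2k-1)$ nodes, it costs
nothing in the limit of large files, at any point of the tradeoff. With few
nodes, it has a cost that does not vanish. For $d=k$, we find the exact number
of nodes at which the change occurs for each corner point.

Three questions remain. For $d>k$, our necessary and sufficient conditions at an
interior corner differ by the factor $r\kappa/d$. When a corner is not
achievable, we bound the gap but do not determine the best hybrid tradeoff.
Finally, our codes rely on random choices and on small additive terms, and it
would be useful to have explicit codes that meet the curve exactly.

\end{document}
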